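\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{MainCor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\lft}{\mathsf l}
\newcommand{\rgt}{\mathsf r}
\newcommand{\domby}{\trianglelefteq}
\DeclareMathOperator{\Ext}{Ext}
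\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SStd}{SStd}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Row removal along arbitrary cuts]{Row removal along arbitrary cuts for\\ diagrammatic Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We factorise the subquotient of a diagrammatic Cherednik algebra attached to a pair of multipartitions over the connected regions in which boxes have to move, and we show that each factor depends only on a local pattern. This extends the row removal theorem of Bowman and Speyer from straight cuts to cuts of any shape, and it removes the rectangles shared by their two pieces. For $e\geq3$ our condition on the cut cannot be weakened. The isomorphisms are graded and hold over $\ZZ$. We also obtain runner removal in every level and every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

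The row removal theorems of James and Donkin \cite{Jam,Don85} express a decomposition number of a Schur algebra as a product of two smaller ones, whatever the characteristic. The natural home for such results in higher levels is Webster's family of diagrammatic Cherednik algebras $A=A(n,\theta,\kappa)$ \cite{Web17}. These are graded quasi-hereditary covers of the cyclotomic quiver Hecke algebra $H_n(\kappa)$, one for each weighting $\theta$. Up to Morita equivalence they include the cyclotomic $q$-Schur algebras.

Bowman and Speyer \cite{BS19} proved that graded decomposition numbers and extension groups of $A$ factorise when a pair of multipartitions admits a diagonal cut. Their theorem has two limitations. First, the cut must be straight: boxes of all residues have to be stopped by the same vertical strip. Second, the two pieces overlap in a rectangle in each component, so their degrees can add up to much more than $n$. The remark following \cite[Corollary 3.16]{BS19} explains that deleting these rectangles calls for an isomorphism which changes the multicharge and the weighting, and leaves this open even for cyclotomic $q$-Schur algebras. We remove both limitations, for all weightings.

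Let $\mu\domby\la$, and let $A_{[\mu,\la]}$ be the subquotient of $A$ attached to the dominance interval. To pass from $\mu$ to $\la$, one moves boxes leftwards between diagonals of the same residue. We call the gap between two consecutive diagonals of one residue a {\sf site}, and the number of boxes which cross it the {\sf flux}. The sites form a square grid, drawn on a cylinder if $e<\infty$. The connected components of the support of the flux are the {\sf regions} of $(\la,\mu)$. The {\sf trunk} is the smallest multipartition containing the boxes of $\mu$ on all diagonals which the flux does not touch. Deleting it leaves a pair $(\bar\la,\bar\mu)$ of multipartitions, usually of another level. This pair, together with the order in which the flux meets its diagonals, is the {\sf pattern} of $(\la,\mu)$. The precise definitions are \ref{def:flux} and \ref{def:pattern}.

\begin{Main}
Let $R$ be an integral domain and let $\mu\vartriangleleft\la$ be $\ell$-multipartitions of $n$ with trunk $\rho$.
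\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For each region $\Omega$ there is a multipartition $\la_\Omega$ such that the flux of $(\la_\Omega,\mu)$ is the part of the flux of $(\la,\mu)$ supported on $\Omega$. There is an isomorphism of graded $R$-algebras
\[
A_{[\mu,\la]}\cong\bigotimes_\Omega A_{[\mu,\la_\Omega]}.
\]
\item The graded algebra $A_{[\mu,\la]}$ is unchanged by deleting the trunk. It depends only on the pattern of $(\la,\mu)$, and not otherwise on $e,\ell,n,\theta$ or $\kappa$.
\item Let $(\bar\la_\Omega,\bar\mu_\Omega)$ be obtained from $(\la_\Omega,\mu)$ by deleting its trunk. Then $\sum_\Omega|\bar\la_\Omega|=n-|\rho|$. If $R$ is a field and $M$ stands for either $\Delta$ or $L$, then
\[
d_{\la\mu}(t)=\prod_\Omega d_{\bar\la_\Omega\bar\mu_\Omega}(t),\qquad
\Ext^\bullet(\Delta(\mu),M(\la))\cong\bigotimes_\Omega\Ext^\bullet(\Delta(\bar\mu_\Omega),M(\bar\la_\Omega)),
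\]
the latter as bigraded vector spaces.
\item Let $e\geq3$ and fix $\theta$ and $\kappa$. Any two neighbouring sites form the support of the flux of some pair with $\Ext^1(\Delta(\mu),L(\la))\neq0$. Hence no cut which separates two neighbouring sites gives such a factorisation for all pairs.
\end{enumerate}
\end{Main}

A diagonal cut separates the regions on its left from those on its right, and its rectangles lie in the trunk. We therefore recover the theorem of \cite{BS19} with the rectangles deleted from either piece, or from both (Corollary \ref{cor:row}). Part (d) concerns criteria which see only where the flux vanishes. We do not decide when the factor belonging to a single region is itself Morita equivalent to a tensor product.

Apart from \cite{BS19}, the closest earlier work is \cite{BS18}, which proves isomorphism and tensor product theorems of this kind when the moving boxes have pairwise non-adjacent residues. For canonical bases, and so in characteristic zero, there are product formulae in level one \cite{CMT,CT} and for cuts between components \cite{SW}, and a column removal theorem for $e=\infty$ \cite{JL}. Row removal for homomorphisms between Specht modules is treated in \cite{FS}, and a rectangle is removed in type $C_\infty$ in \cite{BMSS}. Our method also gives runner removal over any integral domain (Theorem \ref{thm:runner}); we review the history of that problem in Section \ref{sec:runner}.

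As an example, take $e=5$, $\ell=1$, $\theta=\kappa=0$ and
\[
\la=(6,5,2),\qquad \mu=(5,3,3,2).
\]
A $0$-box moves from position $0$ to $-5$, a $2$-box from $3$ to $-2$, and a $3$-box from $2$ to $-3$. These intervals overlap, so no diagonal cut separates them. There are nevertheless two regions, one of residue $0$ and one of residues $2$ and $3$. The trunk is $(5,3,2)$, and over any field
\[
d_{\la\mu}(t)=d_{(6,3,2,2),\mu}(t)\,d_{(5,5,3),\mu}(t)
=d_{((1),\varnothing),(\varnothing,(1))}(t)\,d_{((2),\varnothing),(\varnothing,(2))}(t)=t^2 .
\]

Each weighting gives $H_n(\kappa)$ a cellular structure, with cell modules $\Delta^\theta(\la)$ and simple modules $D^\theta(\mu)$ for $\mu$ in a certain set $\Theta$. Its graded decomposition matrix consists of the columns of that of $A$ labelled by $\Theta$ \cite{Bow}. Since the label $\mu$ is the same in every factor in part (a), we obtain the following.

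\begin{MainCor}
Over any field, if $\mu\in\Theta$ and $\mu\vartriangleleft\la$, then the graded multiplicities satisfy
\[
[\Delta^\theta(\la):D^\theta(\mu)]_t=\prod_\Omega\,[\Delta^\theta(\la_\Omega):D^\theta(\mu)]_t .
\]
\end{MainCor}

\section{The diagrammatic Cherednik algebra}

We recall the algebra and its cellular basis. We then realise a deformation of each $A_{[\mu,\la]}$ as an algebra of explicit matrices. All our isomorphisms come from comparing these matrices.

\subsection{Loadings and tableaux}
Fix $e\in\{2,3,\dots\}\cup\{\infty\}$ and a multicharge $\kappa\in(\ZZ/e\ZZ)^\ell$, where $\ZZ/e\ZZ=\ZZ$ if $e=\infty$. A {\sf weighting} is a tuple $\theta\in\RR^\ell$ in which no two entries differ by an integer. The weightings of \cite{BS19} take this form after division by $\ell$.

We identify a multipartition with its set of boxes. The box $b=(r,c,m)$ has {\sf position} $x(b)=\theta_m+r-c$ and {\sf residue} $\res(b)=\kappa_m+c-r$. A {\sf diagonal} is the set of all boxes with given $m$ and $c-r$; it is {\sf main} if $c=r$. Distinct diagonals have distinct positions. The diagonals {\sf adjacent} to $d$ are $d^\pm$, of position $x(d)\mp1$ and residue $\res(d)\pm1$. Boxes on equal or adjacent diagonals are comparable in the product order on rows and columns.

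Let $k_d(\nu)$ be the number of boxes of $\nu$ on $d$. A finitely supported function $d\mapsto k_d$ comes from a multipartition if and only if
\begin{equation}\label{eq:young}
k_d-k_{d'}\in\{0,1\}\quad\text{whenever $d'$ is adjacent to $d$ and further from the main diagonal.}
\end{equation}
We write $\mu\domby\la$ if $|\mu|=|\la|$ and, for every residue $i$ and every $p\in\RR$, the multipartition $\la$ has at least as many $i$-boxes at positions $\leq p$ as $\mu$ has.

A {\sf loading} $\bi$ is a set of $n$ real points, each with a residue. Each point has a {\sf ghost} one unit to its left. We require the points, the ghosts and the $\theta_m$ to be distinct. A {\sf tableau} of shape $\nu$ and weight $\bi$ is a residue-preserving bijection $\sT:\nu\to\bi$. It is {\sf semistandard} if the {\sf offset}
\[
\tau(b)=\sT(b)-x(b)
\]
is positive and strictly increasing along rows and columns. This restates \cite[Definition 2.9]{BS19}.

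Let $\eps>0$ be less than the distance between any two diagonals. On the boxes of the multipartitions of $n$, choose a function $\tau_0$ with values in $(0,\eps)$ which increases strictly along rows and columns. We call $x(b)+\tau_0(b)$ the {\sf point of} $b$, and write $\bi_\nu$ for the loading formed by the points of the boxes of $\nu$. Let $\SStd(\alpha,\beta)$ be the set of semistandard tableaux of shape $\alpha$ and weight $\bi_\beta$. As offsets are positive, it is empty unless $\beta\domby\alpha$.

\subsection{The algebra and its deformation}
A {\sf diagram} consists of $n$ solid strands running from the bottom to the top of $\RR\times[0,1]$, each with a residue and finitely many dots. Each strand has a ghost one unit to its left, and there is a vertical red line of residue $\kappa_m$ at $\theta_m$. These lines are in general position. We read diagrams upwards. Three kinds of crossing are called {\sf effective}:
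\begin{enumerate}[label=(E\arabic*)]
\item two solid strands of the same residue, of degree $-2$;
\item a solid $i$-strand and the ghost of an $(i-1)$-strand, of degree $1$;
\item a solid strand and a red line of the same residue, of degree $1$.
\end{enumerate}
Other crossings have degree $0$ and dots have degree $2$.

Let $\OO$ be a polynomial ring over $\ZZ$ in finitely many variables of degree $2$, with fraction field $K$. Fix linear forms $h,z_1,\dots,z_\ell\in\OO$. Attach a variable to each solid strand at each height, numbered from left to right. A diagram then gives an operator on polynomials over $\OO$, as follows.
\begin{itemize}[leftmargin=*]
\item A dot multiplies by the variable of its strand.
\item A crossing of solid strands with variables $y_1,y_2$ acts by $\psi=(1-s)/(y_1-y_2)$ in case (E1), and by $s$ otherwise. Here $s$ exchanges $y_1$ and $y_2$.
\item Suppose that a solid strand with variable $y$ passes from the right of the other line to its left. In case (E2) this multiplies by $y'-y+h$, where $y'$ belongs to the ghost. In case (E3) it multiplies by $y-z_m$.
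\item All other crossings act as the identity.
\end{itemize}
These operators satisfy the following local relations, by the Leibniz rule for $\psi$; compare \cite[Proposition 2.7]{Web19}.
\begin{enumerate}[label=(R\arabic*)]
\item Diagrams may be isotoped without changing their crossings.
\item Dots slide through crossings, except that $y_1\psi-\psi y_2=1=\psi y_1-y_2\psi$ in case (E1).
\item A bigon may be pulled apart at the cost of a factor $0$, $y'-y+h$ or $y-z_m$ in cases (E1), (E2) or (E3) respectively, and freely otherwise.
\item A line slides freely through a crossing, with one exception. If the crossing is of two strands of equal residue, or of their ghosts, and the line meets both effectively, then the two sides differ by $\pm$ the diagram in which the three lines do not cross. The sign is the one given by the operators.
\end{enumerate}
As in \cite{Web19}, a relation may be applied only when no further line takes part in the move, either among the solid strands or among their ghosts.

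\begin{defn}[\cite{Web17}]
Let $\hat A$ be the $\OO$-span of the diagrams whose ends are loadings $\bi_\nu$, modulo (R1)--(R4) and the diagrams in which a strand goes $n$ units to the left of all red lines. The product is given by stacking. The {\sf diagrammatic Cherednik algebra} is $A=A(n,\theta,\kappa)=\hat A\otimes_\OO R$, where the variables of $\OO$ act on $R$ by zero.
\end{defn}

The error terms printed in \cite[(2.9), (2.10), (2.12)]{BS19} have the signs belonging to $-\psi$ rather than $\psi$; we use the consistent signs above. The algebra $\hat A$ is spanned by finitely many diagrams multiplied by polynomials in the dots \cite[Theorem 2.8]{Web19}, so its grading is bounded below.

\subsection{The cellular basis and subquotients}
For $\sS\in\SStd(\alpha,\beta)$, let $C_\sS$ be any undotted diagram from $\bi_\alpha$ to $\bi_\beta$ which joins the point of each box $b$ to $\sS(b)$ and in which no two lines cross twice. We always take a small generic perturbation of the straight-line diagram, keeping vertical strands vertical. Let $*$ denote reflection in a horizontal line, and let $1_\nu$ be the vertical diagram on $\bi_\nu$.

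For an interval $\Gamma=[\mu,\la]$, put $1_\Gamma=\sum_{\nu\in\Gamma}1_\nu$. Let $\mathcal J$ be the ideal generated by the $1_\nu$ with $\mu\domby\nu$ and $\nu\notin\Gamma$. Define $A_\Gamma=1_\Gamma(A/\mathcal J)1_\Gamma$, and define $\hat A_\Gamma$ in the same way. We rely on the following known result.

\begin{thm}[{\cite{Web17,Bow}; see \cite[Theorem 2.13 and Proposition 2.5]{BS19}}]\label{thm:cell}
Over any integral domain, $A$ is a graded cellular algebra with basis $C_\sS C_\sT^*$, where $\sS\in\SStd(\alpha,\beta)$ and $\sT\in\SStd(\alpha,\gamma)$. The elements with $\alpha,\beta,\gamma\in\Gamma$ form a graded cellular basis of $A_\Gamma$. Over a field both algebras are quasi-hereditary, with standard modules $\Delta(\nu)$ and simple modules $L(\nu)$. They have the same graded decomposition number $d_{\la\mu}(t)=\sum_k[\Delta(\la):L(\mu)\langle k\rangle]t^k$, and the same graded groups $\Ext^k(\Delta(\mu),\Delta(\la))$ and $\Ext^k(\Delta(\mu),L(\la))$.
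\end{thm}

\begin{rmk}\label{rmk:isotopy}
We may replace $\bi_\nu$ by any loading joined to it by a diagram without crossings. Such a diagram is invertible, has degree zero and preserves semistandardness. In particular the choice of $\tau_0$ is immaterial: linear interpolation between two choices creates no crossing, because boxes on equal or adjacent diagonals are comparable.
\end{rmk}

Call a graded isomorphism {\sf based} if it matches the idempotents $1_\nu$ along an isomorphism of posets. The module $\Delta(\nu)$ is the largest quotient of $A_\Gamma1_\nu$ killed by all $1_\xi$ with $\xi\ntrianglelefteq\nu$. So a based isomorphism matches graded standard modules and graded simple modules.

\subsection{A seminormal form}
The use of a generically semisimple deformation follows Hu--Mathas and Evseev--Mathas \cite{HM,EM}, who treat cyclotomic quiver Hecke algebras.

Put $y(r,c,m)=z_m+(c-r)h$, which depends only on the diagonal. We say that the parameters {\sf separate} $\Gamma$ if the following holds for all diagonals $d,d'$ which meet members of $\Gamma$: we have $y(d)=y(d')$ only if $d=d'$, we have $y(d)=y(d')+h$ only if $d'=d^-$, and we have $y(d)=z_m$ only if $d$ is the main diagonal of component $m$. We assume this from now on. It holds if $h,z_1,\dots,z_\ell$ are independent variables, which is our default choice.

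\begin{defn}
Let $\nu\in\Gamma$. A {\sf state} of shape $\nu$ of a diagram assigns a tableau of shape $\nu$ to each generic height, in such a way that each box follows its strand. The exception is at a crossing (E1), where the two boxes may either cross or bounce off one another. The state is {\sf semistandard} if all its tableaux are. Its {\sf value} is the product of the following factors:
\begin{itemize}[leftmargin=*]
\item $y(b)$ for a dot on the box $b$;
\item $1/(y(b)-y(b'))$ for a crossing (E1) which $b$ enters from the left and $b'$ from the right, whether they cross or bounce;
\item $y(b')-y(b)+h$ for a crossing (E2) in which $b$ passes to the left of the ghost of $b'$;
\item $y(b)-z_m$ for a crossing (E3) in which $b$ passes to the left of the $m$th red line.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:between}
If two boxes of a semistandard tableau lie on one diagonal, then a ghost lies between their entries and a solid point lies between their ghosts. Every crossing in a semistandard state contributes a well-defined non-zero factor.
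\end{lem}

\begin{proof}
Let $(r,c,m)$ be the earlier box. The offsets of $(r+1,c,m)$ and $(r,c+1,m)$ lie strictly between those of the two boxes. This gives the first claim, and shows that the boxes at a crossing (E1) lie on different diagonals. A factor (E2) could vanish only if the offsets of two comparable boxes changed order. A factor (E3) could vanish only if an offset changed sign.
\end{proof}

Let $V(\nu)$ be the $K$-vector space with basis $v_\sT$, where $\sT$ runs over the semistandard tableaux of shape $\nu$ and arbitrary weight. We let a diagram $D$ act so that the coefficient of $v_{\sT'}$ in $Dv_\sT$ is the sum of the values of the semistandard states running from $\sT$ to $\sT'$. This is compatible with stacking.

\begin{prop}\label{prop:rep}
This action satisfies the defining relations, and makes $1_\Gamma V(\nu)$ an $\hat A_\Gamma$-module.
\end{prop}

\begin{proof}
Relation (R1) is clear. For (R2)--(R4), first regard the $y(b)$ as independent variables, one for each box, and sum over all states, semistandard or not. Write $D_{\sT'\sT}$ for these sums. A tableau $\sT$ determines a point $y_\sT$, obtained by listing the $y(b)$ from left to right. Inspection of a single dot or crossing shows that the operator of $D$ satisfies
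\[
(Df)(y_{\sT'})=\sum_\sT D_{\sT'\sT}\,f(y_\sT).
\]
The points $y_\sT$ of a given weight are distinct. Hence the matrices $(D_{\sT'\sT})$ satisfy (R2)--(R4).

Now fix one of these relations, let $\sT$ and $\sT'$ be semistandard, and give the $y(b)$ their true values. No relation involves two strands which have both a ghost between them and a solid strand between their ghosts. So, by Lemma \ref{lem:between} applied to $\sT$, no denominator vanishes.

Suppose that a state from $\sT$ to $\sT'$ is not semistandard. The boxes move continuously, so one of the defining inequalities is broken and later restored. Then either a box $b$ crosses the ghost of an adjacent box $b'$ with $y(b)=y(b')+h$ in both directions, or a box $(1,1,m)$ crosses the $m$th red line in both directions. One of the two crossings contributes $0$. Thus only semistandard states contribute, and the relation holds on $V(\nu)$.

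Finally, $\sT(b)>x(b)>\theta_m-n$ for each box $b$ of component $m$, so diagrams which go too far left act as zero. The ideal $\mathcal J$ acts as zero because $1_\xi V(\nu)\neq0$ implies $\xi\domby\nu\domby\la$.
\end{proof}

\begin{thm}\label{thm:faithful}
The elements $C_\sS C^*_\sT$ with shape and weights in $\Gamma$ form an $\OO$-basis of $\hat A_\Gamma$. This algebra acts faithfully on $V_\Gamma=\bigoplus_{\nu\in\Gamma}1_\Gamma V(\nu)$.
\end{thm}

\begin{proof}
These elements span, by Theorem \ref{thm:cell} over $\ZZ$ and the graded Nakayama lemma. Their number is the dimension of $E=\prod_\nu\End_K(1_\Gamma V(\nu))$. So it suffices to show that the image of $\hat A_\Gamma$ spans $E$ over $K$.

The eigenvalues of the dots on $v_\sT$ determine the diagonal of the box at each point. They therefore determine the shape, and also $\sT$ itself, which increases along diagonals. So at any loading, polynomials in the dots over $K$ give the projections onto the individual vectors $v_\sT$.

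The maps $\nu\to\RR$ which satisfy the semistandard inequalities form a convex open set. Join two given tableaux by a generic path in this set. The path is a diagram equipped with a semistandard state. Insert the projection onto the tableau of this state before and after every crossing. By Lemma \ref{lem:between}, the result is a non-zero multiple of the required matrix unit.
\end{proof}

Since $A_\Gamma=\hat A_\Gamma\otimes_\OO R$, we can now construct isomorphisms by matching the actions of diagrams on the spaces $V_\Gamma$. It is enough to match them up to sign, as signs do not affect their $\OO$-span.

\section{Cuts and trunks of multipartitions}

In this section we fix $\mu\vartriangleleft\la$ and $\Gamma=[\mu,\la]$. Each reduction is carried out first for the poset and then for the algebra.

\subsection{Flux and a product of partially ordered sets}

\begin{defn}\label{def:flux}
A {\sf site} is a pair $(i,[p,q])$, where $p<q$ are consecutive among the positions of the diagonals of residue $i$. Two sites are {\sf neighbours} if they have the same residue and share an endpoint, or if they have the form $(i,[p,q])$ and $(i-1,[p+1,q+1])$. The {\sf flux} of $(\la,\mu)$ at $(i,[p,q])$ is
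\[
\#\{b\in\la\mid\res(b)=i,\ x(b)\leq p\}-\#\{b\in\mu\mid\res(b)=i,\ x(b)\leq p\}.
\]
A {\sf region} is a connected component of the set of sites with non-zero flux. A {\sf channel} $(i,J)$ is the union of a maximal run of consecutive sites of residue $i$ with non-zero flux. A diagonal $d$ lies in $(i,J)$ if $\res(d)=i$ and $x(d)\in J$. A diagonal is {\sf open} if it lies in a channel, and {\sf closed} otherwise.
\end{defn}

A multipartition $\nu$ of $n$ lies in $\Gamma$ precisely when it has the same residues as $\mu$ and the flux of $(\nu,\mu)$ lies between $0$ and that of $(\la,\mu)$. So all members of $\Gamma$ have the same boxes on closed diagonals, which we call the {\sf closed boxes}. They also have the same number of boxes in each channel. The difference $k_d(\la)-k_d(\mu)$ is positive at the left end of a channel and negative at the right end.

\begin{lem}\label{lem:link}
If $(i,J)$ and $(i-1,J')$ are channels and $J$ meets $J'-1$, then they lie in the same region. In particular, adjacent open diagonals belong to the same region.
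\end{lem}

\begin{proof}
If $J\cap(J'-1)$ has more than one point, then the channels contain neighbouring sites. Otherwise the intersection is a point $x(d)$ which is the left end of one interval and the right end of the other. Then $k_d(\la)-k_d(\mu)$ and $k_{d^-}(\la)-k_{d^-}(\mu)$ are non-zero and of opposite signs. This contradicts \eqref{eq:young}.
\end{proof}

Divide the regions into two families $X$ and $Y$. For $\nu\in\Gamma$, let $\nu_X$ agree with $\nu$ on the diagonals in channels of $X$, and with $\mu$ on all other diagonals. Define $\nu_Y$ similarly.

\begin{prop}\label{prop:poset}
Both $\nu_X$ and $\nu_Y$ are multipartitions. The map $\nu\mapsto(\nu_X,\nu_Y)$ is an isomorphism of posets from $\Gamma$ to $\Gamma_X\times\Gamma_Y$, where $\Gamma_X=[\mu,\la_X]$ and $\Gamma_Y=[\mu,\la_Y]$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:link}, on any two adjacent diagonals $\nu_X$ agrees either entirely with $\nu$ or entirely with $\mu$. So it satisfies \eqref{eq:young}. For the same reason, any member of $\Gamma_X$ can be glued to any member of $\Gamma_Y$. The fluxes of $\nu_X$ and $\nu_Y$ relative to $\mu$ are the parts of the flux of $\nu$ supported on $X$ and on $Y$, and the claim follows.
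\end{proof}

\subsection{A tensor product of subquotients}
A loading is {\sf confined} if it consists of the points of the closed boxes together with, for each channel $(i,[p,q])$, as many $i$-points in $(p,q+\eps)$ as $\mu$ has boxes in that channel. A diagram is confined if all its generic horizontal slices are. The loadings $\bi_\nu$ with $\nu\in\Gamma$ are confined.

\begin{lem}\label{lem:confine}
A semistandard tableau of shape $\nu\in\Gamma$ and confined weight sends each closed box to its own point, and the boxes of each channel to the points of that channel. In particular, $C_\sS$ is confined whenever the shape and weight of $\sS$ lie in $\Gamma$.
\end{lem}

\begin{proof}
List the closed diagonals and the channels of one residue from left to right. Each has as many boxes as points. Offsets are positive, so no box is sent to an earlier item of the list. By counting, no box is sent to a later item either. On a closed diagonal the tableau is increasing, and so is determined.
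\end{proof}

\begin{thm}\label{thm:cut}
There is a based isomorphism $A_\Gamma\cong A_{\Gamma_X}\otimes_RA_{\Gamma_Y}$.
\end{thm}

\begin{proof}
Let $D$ be a generic undotted confined diagram. Form $D_X$ by replacing the strands in the channels of $Y$ by the vertical strands of $\bi_\mu$ in those channels. Form $D_Y$ similarly. These diagrams are confined for $\Gamma_X$ and $\Gamma_Y$ respectively.

By Lemma \ref{lem:confine}, in a semistandard state of any of the three diagrams, the closed boxes stay at their points and the other boxes stay in their channels. By Lemma \ref{lem:link}, no defining inequality involves both a box in $X$ and a box in $Y$. Hence semistandard tableaux of shape $\nu$ on a slice of $D$ correspond to pairs of semistandard tableaux, of shapes $\nu_X$ and $\nu_Y$, on the slices of $D_X$ and $D_Y$. The same holds for states. Together with Proposition \ref{prop:poset}, this gives $V_\Gamma=V_{\Gamma_X}\otimes_KV_{\Gamma_Y}$.

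Channels of equal residue are disjoint. With Lemma \ref{lem:link}, this shows that no effective crossing of $D$ involves both $X$ and $Y$. So the effective crossings of $D$ are those of $D_X$ together with those of $D_Y$. Therefore values multiply, degrees add, and $D$ acts as $D_X\otimes D_Y$.

Apply this to the diagrams $C_\sS$ and $C_\sS^*$. The basis of $\hat A_\Gamma$ acts as the tensor product of the bases of $\hat A_{\Gamma_X}$ and $\hat A_{\Gamma_Y}$. Theorem \ref{thm:faithful} completes the proof.
\end{proof}

\subsection{Deleting the trunk}
The {\sf trunk} $\rho$ is the smallest multipartition which contains the closed boxes. It lies in every member of $\Gamma$, and all its removable boxes are closed. A {\sf string} is a maximal run of adjacent open diagonals. Addable and removable boxes alternate along the rim, so a string contains at most one addable box of $\rho$. Let $\cA$ be the set of addable boxes of $\rho$ on open diagonals, and let $\Sigma_a$ be the string containing $a\in\cA$.

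Let $\nu\in\Gamma$. Each connected component of $\nu\setminus\rho$ lies in one string, so it has a unique minimal box $a\in\cA$. It is therefore a translate of a partition. Thus $\nu\setminus\rho$ is a multipartition $\bar\nu$ with components indexed by $\cA$. We equip it with the multicharge and weighting
\[
\bar\kappa_a=\res(a),\qquad \bar\theta_a=x(a)+\delta_a,
\]
where the $\delta_a>0$ are distinct and sufficiently small. Put $\bar A=A(n-|\rho|,\bar\theta,\bar\kappa)$ and $\bar\Gamma=[\bar\mu,\bar\la]$.

\begin{defn}\label{def:pattern}
The diagonals in the strings $\Sigma_a$ are {\sf marked}. Label the diagonal of $\Sigma_a$ at position $x(a)-j$ by $(a,j)$. The marked diagonals in each channel form a chain, ordered by position. The {\sf pattern} of $(\la,\mu)$ consists of $\bar\la$, $\bar\mu$ and this set of chains of labels, up to renaming the elements of $\cA$.
\end{defn}

Both ends of a channel are marked, since $\la$ and $\mu$ differ there.

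\begin{lem}\label{lem:bar}
The map $\nu\mapsto\bar\nu$ is an isomorphism of posets $\Gamma\to\bar\Gamma$. The pair $(\bar\la,\bar\mu)$ has empty trunk and the same pattern as $(\la,\mu)$.
\end{lem}

\begin{proof}
The boxes outside $\rho$ keep their residues, and the marked diagonals keep their order. So the map is an embedding of posets, and the channels of $(\bar\la,\bar\mu)$ are those of $(\la,\mu)$ with slightly shifted ends. In component $a$, the diagonals coming from $\Sigma_a$ are therefore still open, and the two diagonals just beyond them are still closed. This proves the second claim.

The multipartition $\bar\mu$ has no box on these two diagonals, so neither has any $\xi\in\bar\Gamma$. Hence component $a$ of $\xi$ lies within $\Sigma_a$. As $\Sigma_a$ contains no removable box of $\rho$, attaching these components to $\rho$ gives a multipartition. Comparing fluxes shows that it lies in $\Gamma$.
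\end{proof}

The next proof pulls strands through whole diagonals of the trunk. This move was used, for single boxes of non-adjacent residues, in \cite{BS18}.

\begin{thm}\label{thm:trunk}
There is a based isomorphism $A_\Gamma\cong\bar A_{\bar\Gamma}$ which matches the cellular bases up to sign.
\end{thm}

\begin{proof}
Use independent variables $h,z_1,\dots,z_\ell$ for $A$. For $\bar A$ use the same $h$ and $\bar z_a=y(a)$, so that each box keeps its value of $y$. These parameters separate $\bar\Gamma$, because diagonals in different strings are neither equal nor adjacent.

\smallskip\noindent\emph{Step 1: the diagrams.}
Fix $\tau_0$ outside $\rho$. For all $\alpha,\beta\in\Gamma$ and each residue-preserving bijection $\alpha\setminus\rho\to\beta\setminus\rho$, choose a nearly straight diagram on these $n-|\rho|$ {\sf moving} strands. Choose it generically, so that when one strand is at the position of a diagonal, no other strand is, and no two moving lines cross.

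For $\eta>0$, a {\sf passage} is an interval of heights during which a moving strand traverses an interval $[x(d),x(d)+\eta]$. For small $\eta$, the passages in each of our finitely many diagrams are disjoint, avoid the top and bottom, and contain no crossing of moving lines. Fix such an $\eta$. Then choose the $\delta_a$, and the values of $\tau_0$ on $\rho$, in $(0,\eta)$.

The points of $\nu\setminus\rho$ may serve as the loading of $\bar\nu$ by Remark \ref{rmk:isotopy}. Indeed, shrinking their offsets creates no crossing, again because different strings contain no equal or adjacent diagonals.

\smallskip\noindent\emph{Step 2: the trunk is rigid.}
Consider a confined loading made of the points of $\rho$ and of moving points outside all intervals $[x(d),x(d)+\eta]$. Let $\sT$ be a semistandard tableau of this weight and of shape $\nu\in\Gamma$. The removable boxes of $\rho$ are closed, so they have offset less than $\eta$ by Lemma \ref{lem:confine}. By monotonicity $0<\tau<\eta$ on all of $\rho$. Hence $\sT$ sends every box of $\rho$ to its own point.

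The remaining offsets lie outside $[0,\eta]$. So the remaining inequalities say exactly that the restriction $\bar\sT$ of $\sT$ to $\nu\setminus\rho$ is semistandard for $\bar\theta$. Thus $\sT\mapsto\bar\sT$ is a bijection, and in particular $\SStd(\alpha,\beta)\cong\SStd(\bar\alpha,\bar\beta)$. We take $C_{\bar\sS}$ to be the diagram from Step 1, and obtain $C_\sS$ by adding vertical strands at the points of $\rho$.

\smallskip\noindent\emph{Step 3: one passage.}
Between passages, $C_\sS$ and $C_{\bar\sS}$ have the same crossings, states and factors. Consider a passage at $d$. The moving strand crosses each vertical strand at most once, and by Step 2 the boxes of $\rho$ are at their own points both before and after. So no bounce occurs, and a single box $b\notin\rho$ is carried through. No two lines cross twice, so this state is semistandard as soon as its two ends are. The same is true in $C_{\bar\sS}$.

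If $\res(b)\neq\res(d)$, then neither diagram has an effective crossing during the passage. Suppose that the residues agree. Then $d$ is open, since the diagram is confined. Also $x(b)<x(d)$, so $w=y(b)-y(d)$ is non-zero. Put $k=k_d(\rho)$ and $k^\pm=k_{d^\pm}(\rho)$, and put $\iota=1$ if $d$ is main and $\iota=0$ otherwise. In $C_\sS$ the strand effectively crosses $k$ solid strands, $k^-$ ghosts and $\iota$ red lines, while its ghost crosses $k^+$ solid strands. The passage therefore contributes
\begin{equation}\label{eq:passage}
w^{\,k^+-k}\quad\text{if it goes right},\qquad
(-1)^{k+k^-}w^{\,k^--k+\iota}\quad\text{if it goes left}.
\end{equation}
Its degree is $\chi=k^++k^--2k+\iota$. By \eqref{eq:young}, $\chi$ is $1$ if $d$ contains an addable box of $\rho$, is $-1$ if $d$ contains a removable box, and is $0$ otherwise. The value $-1$ is excluded because $d$ is open.

In $C_{\bar\sS}$ the strand effectively crosses one red line, of parameter $y(d)$, if $\chi=1$, and nothing if $\chi=0$. So there the passage has degree $\chi$, and contributes $1$ going right and $w^\chi$ going left.

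\smallskip\noindent\emph{Step 4: rescaling.}
For $\sT$ as in Step 2, identify $v_{\bar\sT}$ with $g(\sT)v_\sT$, where
\[
g(\sT)=\prod_{b\notin\rho}\ \prod_{\substack{d:\ \res(d)=\res(b)\\ x(b)<x(d)<\sT(b)}}\bigl(y(b)-y(d)\bigr)^{k_{d^+}(\rho)-k_d(\rho)}\in K^\times .
\]
Between passages $g$ is constant along every state. In the rescaled basis, the contributions \eqref{eq:passage} become $1$ and $(-1)^{k+k^-}w^\chi$. The sign depends only on the passage, and not on the state or the shape. All of this applies equally to the reflected diagrams. Thus $C_\sS$ and $C_\sS^*$ act on $V_\Gamma=V_{\bar\Gamma}$ as $\pm C_{\bar\sS}$ and $\pm C^*_{\bar\sS}$, and the degrees agree. Now apply Theorem \ref{thm:faithful}.
\end{proof}

\subsection{Dependence on the pattern}

\begin{thm}\label{thm:pattern}
If two pairs have the same pattern, possibly for different $e,\ell,n,\theta$ and $\kappa$, then there is a based isomorphism between their subquotients.
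\end{thm}

\begin{proof}
By Lemma \ref{lem:bar} and Theorem \ref{thm:trunk}, we may delete both trunks. We then have one pair $(\la,\mu)$ with components indexed by $\cA$, and two choices of $(e,\theta,\kappa)$. The members of either interval are supported on marked diagonals. Membership and order are decided by counting boxes on initial segments of the chains. So the two intervals are the same poset.

Choose $\eps$ and $\tau_0$ to suit both weightings. For each channel $J=[p,q]$ of the first, let $\phi_J$ be the increasing homeomorphism from $[p,q+\eps]$ to the corresponding interval for the second which is defined as follows. For each marked $d$ it translates $[x(d),x(d)+\eps]$ to its counterpart, and it is affine on the gaps between these intervals.

Suppose that $(i,J)$ and $(i-1,J')$ are channels and that $J$ meets $J'-1$. An $i$-diagonal $d$ in the overlap lies in the same string as $d^-$, so one is marked if and only if the other is. The ends of the overlap are marked. Hence the overlap is spanned by those $d$ in the first chain for which $d^-$ lies in the second. This description refers only to the pattern, so the same channels overlap for both choices of parameters. Moreover $\phi_J(x)=\phi_{J'}(x+1)-1$ wherever both sides are defined. The two maps therefore glue to an increasing map, and preserve the order of a point of $J$ and the ghost of a point of $J'$.

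Apply the maps $\phi_J$ to the strands of a confined diagram, and perturb slightly into general position. The result is confined, and has the same effective crossings in the same directions. By Lemma \ref{lem:confine} it has the same semistandard states. With the same independent variables $h,z_a$ on both sides, the two diagrams have the same degree and act by the same matrix. The loadings $\bi_\nu$ correspond, and both deformed algebras are spanned by confined diagrams. So, by Theorem \ref{thm:faithful}, the first is contained in the second. By symmetry they are equal.
\end{proof}

Patterns are easily read from the abacus. Lift $\kappa$ to $\ZZ^\ell$ and call $\kappa_m+c-r$ the {\sf content} of $(r,c,m)$. Component $m$ of the abacus of $\nu$ has beads at the places $\kappa_m+\nu^{(m)}_r-r$ for $r\geq1$. Adding a box of content $k$ moves a bead from $k-1$ to $k$. We say that these two places {\sf border} the diagonal $d$ of content $k$. It follows that, in the component of $d$,
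\begin{equation}\label{eq:beads}
k_d(\la)-k_d(\mu)=\#\{\text{beads of $\la$ at places}\geq k\}-\#\{\text{beads of $\mu$ at places}\geq k\}.
\end{equation}

\begin{lem}\label{lem:abacus}
The pattern is determined by the channels and by the abacus entries of $\la$ and $\mu$ at the places bordering open diagonals. In particular, it is unchanged if we add or remove common beads at other places, adjusting $\kappa$ accordingly and keeping $\theta+\kappa$ fixed.
\end{lem}

\begin{proof}
Consider the places bordering a string. The multipartitions $\rho$, $\la$ and $\mu$ agree on the closed diagonals at either end, so they have equally many beads in these places. The beads of $\rho$ occupy the lowest places, since $\rho$ has no removable box on the string. So the string is marked precisely when these places hold both a bead and a gap. In that case they display the corresponding components of $\bar\la$ and $\bar\mu$. For the last claim, note that the diagonal of content $k$ has position $\theta_m+\kappa_m-k$, and that the flux is determined by \eqref{eq:beads}.
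\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (a) follows from Proposition \ref{prop:poset} and Theorem \ref{thm:cut} by induction. Part (b) is Theorems \ref{thm:trunk} and \ref{thm:pattern}. By the proof of Lemma \ref{lem:abacus}, $\bar\la_\Omega$ consists of the components of $\bar\la$ which lie in $\Omega$. This gives the first claim of (c). The rest of (c) follows from Theorem \ref{thm:cell} and the K\"unneth formula, as our isomorphisms are based.

For (d), we prescribe the abacus of $\mu$ at a few places, and complete it arbitrarily to one of multicharge $\kappa$. The groups of places used below are disjoint because $e\geq3$.

Suppose first that the sites are $(i,[p,q])$ and $(i-1,[p+1,q+1])$. Let the three places bordering the diagonals at $p$ and $p+1$ read bead, gap, gap, in increasing order. Let those for $q$ and $q+1$ read gap, gap, bead. Obtain $\la$ by exchanging the two triples.

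Suppose next that the sites are $(i,[p,p'])$ and $(i,[p',q])$. Let the places bordering $p$ read bead, gap, let those bordering $p'$ both be gaps, and let those bordering $q$ read gap, bead. Obtain $\la$ by exchanging the first and last pairs.

In each case the flux is supported on exactly the two sites. The pattern is that of the pair $((j),\varnothing)$, $(\varnothing,(j))$ for $e=\infty$, $\kappa=(0,0)$ and $\theta=(0,\frac12)$, where $j=2$ or $j=1$ respectively. There the interval has two elements, and $\SStd(\la,\mu)$ consists of one tableau, of degree $1$. Simple modules are self-dual, so their graded dimensions are symmetric, and hence $d_{\la\mu}(t)=t$. In the subquotient $\Delta(\mu)=L(\mu)$, so the dual of $\Delta(\la)$ gives $\Ext^1(\Delta(\mu),L(\la))\neq0$. On the other hand, this group vanishes for any product of two pairs of distinct multipartitions, since neither factor has a term in cohomological degree zero.
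\end{proof}

\begin{rmk}
The pair $((2),\varnothing)$, $(\varnothing,(2))$ just used has one box on each side of the line $x=-\frac14$ in both multipartitions. So in higher levels, equality of the numbers of boxes on the two sides of a single line does not give a factorisation.
\end{rmk}

\section{Removing rows and runners}

\subsection{Diagonal cuts without rectangles}
Let $\mu\domby\la$ and let $s\in\RR$ not be the position of a diagonal. Following \cite{BS19}, the pair has a {\sf diagonal cut} at $s$ if $\la$ and $\mu$ have the same boxes with positions in $(s-1,s)$, and equally many boxes to the left of this strip.

Each component $m$ has exactly one diagonal $d_m$ in the strip. Let $(r_m,c_m,m)$ be the last box of $\la$ on $d_m$, and put $r_m=c_m=0$ if there is none. Delete the rectangles $(c_m^{r_m})$ from $\la$. The boxes which remain on the left and on the right of the strip form $\ell$-multipartitions $\la^\lft$ and $\la^\rgt$, of sizes $n_\lft$ and $n_\rgt$. Define $\mu^\lft$ and $\mu^\rgt$ in the same way. All boxes keep their positions and residues if we set
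\[
\theta^\lft_m=\theta_m-c_m,\quad\kappa^\lft_m=\kappa_m+c_m,\qquad
\theta^\rgt_m=\theta_m+r_m,\quad\kappa^\rgt_m=\kappa_m-r_m .
\]

\begin{cor}\label{cor:row}
We have $n_\lft+n_\rgt=n-\sum_mr_mc_m$, and there is a based isomorphism
\[
A(n,\theta,\kappa)_{[\mu,\la]}\cong
A(n_\lft,\theta^\lft,\kappa^\lft)_{[\mu^\lft,\la^\lft]}\otimes_R
A(n_\rgt,\theta^\rgt,\kappa^\rgt)_{[\mu^\rgt,\la^\rgt]} .
\]
The isomorphism remains valid if the rectangles are restored in either factor, or in both, with the parameters $\theta,\kappa$ in any factor where they are restored. Over a field, graded decomposition numbers and extension groups factorise accordingly.
\end{cor}

\begin{proof}
For $p\in[s-1,s]$, the two multipartitions have equally many boxes at positions $\leq p$. Since $\mu\domby\la$, this holds for each residue separately. So no channel meets $[s-1,s]$. The channels on the left therefore form a union $X$ of regions, and those on the right form a union $Y$. Apply Theorem \ref{thm:cut}.

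The pairs $(\la_X,\mu)$ and $(\la^\lft,\mu^\lft)$ have the same flux. If $d_m$ has content $k$, then their abaci agree in component $m$ at all places $\geq k$, and these include all places which border open diagonals. The same is true with the rectangles restored. So these pairs have the same pattern by Lemma \ref{lem:abacus}, and Theorem \ref{thm:pattern} applies. For $Y$, use the places $<k$.
\end{proof}

Restoring the rectangles in both factors gives the main theorem of \cite{BS19}. Restoring them on the left only gives the classical form of row removal, in which the degrees add up to $n$. If the entries of $\theta$ are more than $n$ apart, then those of $\theta^\rgt$ are more than $n_\rgt$ apart. So this form holds within the class of cyclotomic $q$-Schur algebras, which is the case left open in \cite{BS19}.

\begin{eg}
The example in the introduction of \cite{BS19} has $e=5$, $\kappa=(0,2)$, $\theta=(0,\frac12)$ and
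\[
\la=((11,9,7,3^2,2,1^3),(9,4,2,1^4)),\qquad \mu=((10,9,8,4,3,1^5),(8,4,2,1^4)).
\]
The pieces found there have degrees $48$ and $27$. Corollary \ref{cor:row} gives degrees $30$ and $9$. The channels are $(0,[-10,0])$ and $(1,[4,9])$, and deleting the whole trunk leaves two pairs of degree $2$:
\[
((1),(1),\varnothing,\varnothing,\varnothing),\ (\varnothing,\varnothing,(1),\varnothing,(1))
\qquad\text{and}\qquad
((1),(1),\varnothing),\ (\varnothing,(1),(1)).
\]
\end{eg}

\subsection{Runner removal}\label{sec:runner}
In characteristic zero, runner removal theorems are due to James--Mathas and Fayers in level one \cite{JM,Fay}, with underlying Morita equivalences in \cite{CM}. Empty and full runners for Ariki--Koike algebras are treated in \cite{Del,DP}, again in characteristic zero. The doubling of strands used below is the subdivision map of Maksimau and Mathas--Tubbenhauer \cite{Mak,MT}. Qin \cite{Qin24,Qin26} relates it to runner removal and obtains partial results in arbitrary characteristic. Our hypothesis is modelled on the level one theorem of \cite{Fay}.

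Let $e<\infty$, lift $\kappa$ to $\ZZ^\ell$, and choose integers $q_1,\dots,q_\ell$. In component $m$ of the abacus of $\nu$, move each bead from $qe+j$ to $q(e+1)+j$, where $0\leq j<e$. Then put beads at the new places $q(e+1)-1$ for all $q<q_m$. The result displays a multipartition $\nu^+$, for a multicharge $\kappa^+$ which does not depend on $\nu$. Define $\theta^+$ and $\sigma$ by
\[
\frac{\theta^+_m+\kappa^+_m}{e+1}=\frac{\theta_m+\kappa_m}{e}=\sigma_m .
\]
After a small perturbation of $\theta$, which changes no pattern, $\theta^+$ is a weighting. Let $A^+$ be the algebra with parameters $e+1,\theta^+,\kappa^+$. Call the diagonal of content $qe$ in component $m$ {\sf full} if $q<q_m$, and {\sf empty} otherwise.

\begin{thm}\label{thm:runner}
Suppose that $\mu\domby\la$ and that no channel contains both a full and an empty diagonal. Then, over any integral domain, there is a based isomorphism $A_{[\mu,\la]}\cong A^+_{[\mu^+,\la^+]}$.
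\end{thm}

The hypothesis holds for any given pair when all $q_m\ll0$, or all $q_m\gg0$. These are the cases of an empty runner and of a full runner.

\begin{proof}
Represent residues by $0,\dots,e-1$ for $A$, and by $-1,0,\dots,e-1$ for $A^+$. Give a point $x$ of residue $i$ the coordinate $\hat x=(x+i)/e$ for $A$, and $\hat x=(x+i)/(e+1)$ for $A^+$. Match the diagonal of content $qe+i$ with that of content $q(e+1)+i$. When $i=0$, match it also with that of content $q(e+1)-1$. Matched diagonals have the same coordinate $\sigma_m-q$. By \eqref{eq:beads}, the channels of $(\la^+,\mu^+)$ are those of $(\la,\mu)$, with the channels of residue $0$ doubled.

By Lemma \ref{lem:abacus} and Theorem \ref{thm:pattern}, we may add or remove distant beads so that $\kappa_m=q_me-1$. Then $\varnothing^+=\varnothing$. So the main diagonals are matched, and \eqref{eq:beads} shows that matched diagonals of $\nu$ and $\nu^+$ have equally many boxes. Call the two copies of a $0$-diagonal {\sf inner} and {\sf outer}, according to their distance from the main diagonal. The inner copy has residue $-1$ for an empty diagonal and residue $0$ for a full one. By hypothesis, this is constant along each channel.

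Let $\xi\in[\mu^+,\la^+]$. By \eqref{eq:young}, $\xi$ has no more boxes on an outer copy than on the inner copy. The totals over a channel agree, as do the numbers on closed diagonals. So the two copies always have equally many boxes, and $\xi=\nu^+$ for some $\nu$. Thus $\nu\mapsto\nu^+$ is an isomorphism of intervals.

Given $D=C_\sS$ or $C_\sS^*$, form $D^+$ by keeping the coordinate $\hat x$ of every strand and replacing each $0$-strand by a pair of strands. The outer strand lies a small distance $\eta$ to the right of the inner one. No two lines of $D^+$ cross twice. In both algebras, an $i$-strand meets the ghost of an $(i-1)$-strand when their coordinates agree, except for ghosts of residue $e-1$, where they differ by $1$. So the effective crossings of $D$ and $D^+$ correspond, apart from the crossings of two $0$-strands.

Consider a semistandard tableau on a slice of $D^+$ away from the crossings of $D$. Within a channel, send the pair of strands used by an inner box to the pair used by its outer copy. The outer box has the larger offset, so this permutation moves no pair to the left, and is the identity. The two copies of a box therefore occupy one pair of strands. Now number the boxes along each diagonal. Apart from positivity on the main diagonals, semistandardness says that
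\[
\tau(d,j)<\tau(d',j)<\tau(d,j+1)\quad\text{for $d,d'$ as in \eqref{eq:young}}.
\]
For small $\eta$, these conditions are equivalent before and after doubling. Hence the semistandard tableaux on the two slices correspond. Likewise, doubling $\bi_\nu$ gives a valid loading $\bi_{\nu^+}$, and the doubled diagrams give the cellular basis for $A^+$.

Take $\OO=\ZZ[u,\zeta_1,\dots,\zeta_\ell]$. On a diagonal of content $k$ in component $m$, let $y=\zeta_m+k(e+1)u$ for $A$, and $y=\zeta_m+keu$ for $A^+$. Both choices are separating. Put $Y=\zeta_m+qe(e+1)u$ on the diagonals of coordinate $\sigma_m-q$. In both algebras, the linear form attached to an effective crossing is the same difference of two values of $Y$, with $e(e+1)u$ added for a ghost of residue $e-1$. So corresponding crossings contribute equal factors.

It remains to treat a crossing of two $0$-strands of $D$, which contributes $1/w$, say. In $D^+$ it becomes two crossings (E1) and two crossings (E2), of total degree $-2$. By the previous description of tableaux, the boxes either cross at both crossings (E1) or bounce at both. Both states are semistandard, since the two original boxes lie on different diagonals and each inner box stays to the left of its outer copy.

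The crossings (E1) together contribute $w^{-2}$, and exactly one crossing (E2) contributes a factor. In a full channel this crossing comes first and contributes $w$, so the total is $1/w$ for both states. In an empty channel it comes last, and contributes $w$ if the boxes cross and $-w$ if they bounce. Multiply each basis vector for $A^+$ by the sign of the permutation which lists its boxes on empty $0$-diagonals from left to right. Then both states have total $-1/w$, and no other factor changes.

Thus $D^+$ acts as $\pm D$ and has the same degree. Theorem \ref{thm:faithful} completes the proof.
\end{proof}

\begin{thebibliography}{BMSS}

\bibitem[Bow]{Bow} C.~Bowman, \emph{The many integral graded cellular bases of Hecke algebras of complex reflection groups}, Amer. J. Math. \textbf{144} (2022); arXiv:1702.06579.

\bibitem[BMSS]{BMSS} C.~Bowman, R.~Muth, L.~Speyer and L.~Sutton, \emph{Morita equivalences between cyclotomic KLR algebras in types $C_\infty$ and $A_\infty$}, arXiv:2511.08779.

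\bibitem[BS18]{BS18} C.~Bowman and L.~Speyer, \emph{Kleshchev's decomposition numbers for diagrammatic Cherednik algebras}, Trans. Amer. Math. Soc. \textbf{370} (2018), 3551--3590.

\bibitem[BS19]{BS19} C.~Bowman and L.~Speyer, \emph{An analogue of row removal for diagrammatic Cherednik algebras}, Math. Z. \textbf{293} (2019); numbering as in arXiv:1601.05543.

\bibitem[CM]{CM} J.~Chuang and H.~Miyachi, \emph{Runner removal Morita equivalences}, in: Representation theory of algebraic groups and quantum groups, Progr. Math. \textbf{284} (2010), 55--79.

\bibitem[CMT]{CMT} J.~Chuang, H.~Miyachi and K.~M.~Tan, \emph{Row and column removal in the $q$-deformed Fock space}, J. Algebra \textbf{254} (2002).

\bibitem[CT]{CT} J.~Chuang and K.~M.~Tan, \emph{Canonical bases for Fock spaces and tensor products}, arXiv:1503.03616.

\bibitem[Del]{Del} A.~Dell'Arciprete, \emph{Full runner removal theorem for Ariki--Koike algebras}, arXiv:2310.08156.

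\bibitem[DP]{DP} A.~Dell'Arciprete and L.~Putignano, \emph{Empty runner removal theorem for Ariki--Koike algebras}, arXiv:2506.08811.

\bibitem[Don]{Don85} S.~Donkin, \emph{A note on decomposition numbers for general linear groups and symmetric groups}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985).

\bibitem[EM]{EM} A.~Evseev and A.~Mathas, \emph{Content systems and deformations of cyclotomic KLR algebras of type $A$ and $C$}, Ann. Represent. Theory \textbf{1} (2024).

\bibitem[Fay]{Fay} M.~Fayers, \emph{General runner removal and the Mullineux map}, arXiv:0712.2390.

\bibitem[FS]{FS} M.~Fayers and L.~Speyer, \emph{Generalised column removal for graded homomorphisms between Specht modules}, arXiv:1404.4415.

\bibitem[HM]{HM} J.~Hu and A.~Mathas, \emph{Seminormal forms and cyclotomic quiver Hecke algebras of type $A$}, Math. Ann. \textbf{364} (2016).

\bibitem[JL]{JL} N.~Jacon and A.~Lacabanne, \emph{On the computation of the canonical basis for irreducible highest weight $U_q(\mathfrak{gl}_\infty)$-modules}, arXiv:2601.16889.

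\bibitem[Jam]{Jam} G.~D.~James, \emph{On the decomposition matrices of the symmetric groups III}, J. Algebra \textbf{71} (1981).

\bibitem[JM]{JM} G.~D.~James and A.~Mathas, \emph{Equating decomposition numbers for different primes}, J. Algebra \textbf{258} (2002).

\bibitem[Mak]{Mak} R.~Maksimau, \emph{Categorical representations and KLR algebras}, Algebra Number Theory \textbf{12} (2018).

\bibitem[MT]{MT} A.~Mathas and D.~Tubbenhauer, \emph{Cellularity and subdivision of KLR and weighted KLRW algebras}, arXiv:2111.12949.

\bibitem[Qin24]{Qin24} T.~Qin, \emph{Subdivision of KLRW algebras in affine type A}, arXiv:2405.14175.

\bibitem[Qin26]{Qin26} T.~Qin, \emph{Subdivision and runner removal theorems}, arXiv:2602.22494.

\bibitem[SW]{SW} T.~Shoji and K.~Wada, \emph{Product formulas for the cyclotomic $v$-Schur algebra and for the canonical bases of the Fock space}, arXiv:0712.0231.

\bibitem[Web17]{Web17} B.~Webster, \emph{Rouquier's conjecture and diagrammatic algebra}, Forum Math. Sigma \textbf{5} (2017); arXiv:1306.0074.

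\bibitem[Web19]{Web19} B.~Webster, \emph{Weighted Khovanov--Lauda--Rouquier algebras}, Doc. Math. \textbf{24} (2019); arXiv:1209.2463.

\end{thebibliography}

\end{document}
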